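\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
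\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Dperf}{\cD_{\rm perf}}
\newcommand{\Dbcoh}{\cD^b_{\rm coh}}
\newcommand{\RGam}{\bR\Gamma}
\newcommand{\Ce}{\check{\mathcal{C}}}
\newcommand{\RHom}{\bR{\rm Hom}}
\newcommand{\Homcom}{\underline{\rm Hom}}
\newcommand{\Endcom}{\underline{\rm End}}
\newcommand{\Extcom}{\underline{\rm Ext}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}

\title[Weight truncation and Gorenstein flips]{Noncommutative weight truncation and derived categories under Gorenstein flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category shrinks under every flip of a Gorenstein terminal fourfold, and more generally under every Gorenstein terminal flip of dimension $n$ and index $n-3$, once the structure sheaf of the flipping side is replaced by a Cohen--Macaulay order. The order is Morita trivial at all complete intersection points, and it cannot be omitted in general. The proof rests on a Lefschetz theorem for weight truncation: a grade restriction rule lifts from a hyperplane section of a birational cobordism, of any weight, to the cobordism itself.
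\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Orlov \cite{BO95, BO02} and Kawamata \cite{Kaw02a} predicted that the derived category follows the minimal model program. A flop should leave it unchanged, and a flip $X^- \dashrightarrow X^+$ should cut out a semi-orthogonal summand. For Gorenstein terminal flops, this is a theorem in the first dimension where they occur, namely three \cite{Bri02, Che02, VdB04}. Gorenstein terminal flips first occur in dimension four, and in this paper we prove the corresponding theorem for them. It is necessary to use the geometry of a flip here, since the prediction fails for general inequalities between canonical divisors \cite{ZZ26}.

Our starting point is the work of Yeung \cite{Yeu20}. Locally on the contracted variety, a flip is the wall-crossing between the two $\bG_m$-quotients $\fX^{\pm}$ of the spectrum of a $\bZ$-graded ring $A$. When $A$ is smooth, the grade restriction rule of \cite{HL15, BFK19} compares their derived categories. Yeung constructed weight truncation for singular $A$. He showed that a duality between local cohomology complexes yields an embedding $\Dperf(\fX^+) \hookrightarrow \Dperf(\fX^-)$, \emph{provided} that weight truncation preserves perfect complexes, and he suggested that a modification of the argument might remove this proviso.

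Some modification of the conclusion is unavoidable. There are Gorenstein terminal fourfold flips for which no functor $\Dperf(X^+) \to \Dperf(X^-)$ extends the birational map (Example \ref{example}). Our modification is to truncate over a noncommutative order rather than over $A$. It gives an unconditional result.

\begin{thm}[= Theorem \ref{global_thm}] \label{main_intro}
Let $\pi^- : X^- \to Y$ be a small projective birational morphism of normal quasi-projective complex varieties of dimension $n \geq 4$, which is not an isomorphism. Suppose that $X^-$ is Gorenstein and terminal, and that $-K_{X^-} \equiv_Y (n-3)L$ for a $\pi^-$-ample line bundle $L$. Let $X^+$ be the flip. Then there is a coherent sheaf $\cN$ on $X^-$, containing $\cO_{X^-}$ as a summand, with the following properties.
\begin{enumerate}
\item The order $\cE = \cEnd(\cN)$ is maximal Cohen--Macaulay, and $\cN$ is locally free wherever $X^-$ is a local complete intersection.
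\item There is a $Y$-linear fully faithful functor $\Phi : \cD(X^+) \to \cD(X^-, \cE)$ between the quasi-coherent derived categories. Both $\Phi$ and its right adjoint preserve $\Dperf$ and $\Dbcoh$.
\item There is a DG algebra $B$ with $0 < \dim H^*(B) < \infty$ and a semi-orthogonal decomposition
\[
\Dperf(X^-,\cE) = \langle\, \underbrace{\Dperf(B), \ldots, \Dperf(B)}_{n-3},\, \Phi(\Dperf(X^+)) \,\rangle .
\]
\end{enumerate}
\end{thm}

For $n = 4$ one takes $L = -K_{X^-}$, so the theorem applies to \emph{every} flip of a Gorenstein terminal fourfold. If $X^-$ is a local complete intersection, then $\cE$ is Morita equivalent to $\cO_{X^-}$, and we obtain the predicted embedding $\Dbcoh(X^+) \hookrightarrow \Dbcoh(X^-)$ itself.

The proof does not use a classification of these flips. We call a graded $A$-module $N$ a \emph{window module of widths $(p,q)$} if it is rigid in a suitable sense, and weight truncation over its endomorphism ring behaves as it does over a polynomial ring with $p$ variables of weight $1$ and $q$ variables of weight $-1$ (Definition \ref{window_def}). A window module gives a grade restriction rule on both sides of the wall, and hence a semi-orthogonal decomposition with $q-p$ extra components (Theorem \ref{window_thm}). Our main tool is the following Lefschetz theorem, stated in the complete local setting \eqref{setting}.

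\begin{thm}[= Theorem \ref{lefschetz}] \label{lef_intro}
Let $s \in A$ be a homogeneous nonzerodivisor of weight $-e$ which is not a unit. Every window module of widths $(p,q)$ over $A/sA$ lifts to a window module over $A$. The widths of the lift are $(p,q+e)$ if $e \geq 0$, and $(p-e,q)$ if $e \leq 0$.
\end{thm}

An anticanonical section of a flip is a flop. Theorem \ref{lef_intro} therefore reduces the problem for flips to a problem for flops, in any dimension and with no bound on the fibers.

\begin{cor}[= Corollary \ref{flop_to_flip}]
Consider a flip of a Gorenstein terminal variety $X^-$. Suppose that $|-K_{X^-}|$ has a terminal member $S^-$ containing no component of the exceptional locus. If the induced flop $S^- \dashrightarrow S^+$ has a common tilting bundle (Definition \ref{common_def}) over the completion of $Y$ at a point, then over that completion there is a semi-orthogonal decomposition
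\[
\Dperf(X^-,\cE) = \langle\, \Dperf(B), \, \Dperf(X^+) \,\rangle ,
\]
for a Cohen--Macaulay order $\cE$ which is Morita trivial at complete intersection points.
\end{cor}

In the situation of Theorem \ref{main_intro}, a theorem of Andreatta and Wi\'sniewski \cite{AW93} lets us take $n-3$ successive sections. We arrive at a threefold flop, where Van den Bergh \cite{VdB04} provides the tilting bundle.

Several ingredients come from earlier work. Takagi \cite{Tak98} studied Gorenstein fourfold flips through their anticanonical sections, and Kachi \cite{Kac98} studied those with isolated complete intersection singularities. The lifting of modules with vanishing ${\rm Ext}^2$ is due to Auslander, Ding and Solberg \cite{ADS93}. Our orders are modification algebras in the sense of Iyama and Wemyss \cite{IW14}. That the derived category of a singular flipping variety has to be enlarged was observed by Kawamata \cite{Kaw02b}, who used the canonical covering stack. For a Gorenstein variety that stack is the variety itself, and the order $\cE$ takes over its role.

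We do not prove the Bondal--Orlov conjecture in general. In particular, we say nothing about flops of smooth fourfolds with two-dimensional fibers. Moreover, flips of smooth fourfolds are standard \cite{Kaw89}, and so are covered by \cite{BO95}. The new content of Theorem \ref{main_intro} in dimension four lies in the singular case.

\section{Derived categories of graded modules}

We follow the notation of \cite{Yeu20}. In particular $M(i)_j = M_{i+j}$, $I^+ = A_{>0}A$ and $I^- = A_{<0}A$. Until the end of Section \ref{lef_sec}, we assume:
\begin{equation} \label{setting}
\parbox{0.84\textwidth}{$A$ is a commutative Noetherian $\bZ$-graded ring, $R = A_0$ is a complete local ring with maximal ideal $\fm$, and $A_iA_{-i} \subset \fm$ for all $i \neq 0$.}
\end{equation}
Then $\fM = \fm + I^+ + I^-$ is the unique maximal graded ideal. Nakayama's lemma holds for finitely generated graded modules, and the Cohen--Macaulay property of such a module can be tested at $\fM$ (see \cite[Sections 1.5, 2.1]{BH93}). If $f \in A_i$ and $g \in A_{-j}$ with $i,j>0$, then $f^jg^i \in \fm$. Hence
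\begin{equation} \label{radical}
I^+I^- \subset \sqrt{\fm A}.
\end{equation}

For a complex $M$ of graded modules, local cohomology and the \v{C}ech complex form an exact triangle $\RGam_{I^\pm}(M) \to M \to \Ce_{I^\pm}(M)$. We use the following form of Serre's finiteness and vanishing theorems.

\begin{lem}[{\cite[Section 2]{Yeu20}}] \label{serre}
If $M$ is a finitely generated graded module, then $\RGam_{I^\pm}(M)_i \in \Dbcoh(R)$ for all $i$. Moreover, $\RGam_{I^+}(M)_i \simeq 0$ for $i \gg 0$, and $\RGam_{I^-}(M)_i \simeq 0$ for $i \ll 0$.
\end{lem}

Let $E \neq 0$ be a graded $A$-algebra, possibly noncommutative, which is finitely generated as an $A$-module. Let $\cD(\Gr E)$ be the derived category of graded right $E$-modules. Denote by
\[
\cW_{[b,c]} = \cW_{[b,c]}(E) \subset \cD(\Gr E)
\]
the thick subcategory generated by the modules $E(i)$ with $b \leq i \leq c$.

On each of the stacks $\fX^\pm = [(\Spec A \setminus V(I^\pm))/\bG_m]$, the algebra $E$ defines a sheaf of algebras $\cE$. The category $\Dperf(\fX^\pm,\cE)$ is the thick subcategory generated by all the $\cE(i)$, and
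\begin{equation} \label{homs}
\RHom_{(\fX^\pm,\cE)}(\cE(i),\cE(j)) \simeq \Ce_{I^\pm}(E)_{j-i}.
\end{equation}

\begin{lem} \label{generation}
For every $c \in \bZ$, the objects $\cE(i)$ with $i \geq c$ generate $\Dperf(\fX^+,\cE)$, and those with $i \leq c$ generate $\Dperf(\fX^-,\cE)$.
\end{lem}

\begin{proof}
Choose generators of $I^+$ of weights $d_1,\ldots,d_r>0$. Their Koszul complex $\cE(i) \to \bigoplus_j \cE(i+d_j) \to \cdots$ is acyclic on $\fX^+$. Thus $\cE(i)$ lies in the thick subcategory generated by the $\cE(i')$ with $i'>i$, and we conclude by descending induction. The second statement is symmetric.
\end{proof}

We need weight truncation only for the module $E$ itself. In the notation of \cite{Yeu20}, the objects in the next lemma are $C^+ = \cL_{[\geq 1]}(E)$ and $\Delta^+ = \cL_{<1}(E)$.

\begin{lem} \label{truncation}
There is an exact triangle $C^+ \to E \to \Delta^+$, unique up to isomorphism, such that $C^+$ lies in the localizing subcategory generated by the $E(i)$ with $i<0$, and $\Delta^+_j \simeq 0$ for all $j>0$. The object $C^+$ is represented by a complex, in degrees $\leq 0$, of finite sums of such $E(i)$.
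\end{lem}

\begin{proof}
Uniqueness follows from $\RHom(E(i),\Delta^+) = \Delta^+_{-i} \simeq 0$ for $i<0$. For existence, put $P^0 = K^0 = E$. Suppose that $K^{-j} \subset P^{-j}$ has been defined. Since $E$ is Noetherian, the submodule generated by the elements of positive weight in $K^{-j}$ is generated by finitely many of them. Let $P^{-j-1}$ be free on these elements, and let $K^{-j-1}$ be the kernel of $P^{-j-1} \to P^{-j}$. The complex $P$ is acyclic in positive weights. Take $\Delta^+ = P$ and $C^+ = P^{<0}[-1]$.
\end{proof}

Reversing the grading gives a triangle $C^- \to E \to \Delta^-$, where $C^-$ is built from the $E(i)$ with $i>0$, and $\Delta^-$ is acyclic in negative weights.

\begin{lem} \label{nakayama}
Let $s \in \fM$ be homogeneous and $\bar E = E/sE$. Let $C$ be a bounded above complex of finitely generated graded projective $E$-modules. If $C \otimes_E \bar E \in \cW_{[b,c]}(\bar E)$, then $C \in \cW_{[b,c]}(E)$.
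\end{lem}

\begin{proof}
Finitely generated graded projective $E$-modules form a Krull--Schmidt category, because their endomorphism rings are finite over the complete local ring $R$. Thus $C$ is homotopy equivalent to a minimal complex, unique up to isomorphism. It lies in $\cW_{[b,c]}$ if and only if this minimal complex is bounded and its terms are summands of sums of $E(b),\ldots,E(c)$. By Nakayama's lemma, $sE$ lies in the graded radical of $E$. Reduction modulo $s$ therefore preserves minimality, and gives a bijection between the isomorphism classes of indecomposable graded projectives over $E$ and over $\bar E$. The lemma follows.
\end{proof}

\section{Weight truncation over an order}

Underlined Hom and Ext groups are the sums over all weights.

\begin{defn} \label{window_def}
Let $p,q \geq 1$. A finitely generated graded $A$-module $N$ is a \emph{window module of widths $(p,q)$} if the following hold for $E = \Endcom_A(N)$.
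\begin{enumerate}
\item[(W0)] $A$ is a direct summand of $N$, the $A$-module $E$ is maximal Cohen--Macaulay, and $\Extcom^1_A(N,N) = \Extcom^2_A(N,N) = 0$.
\item[(W1)] $\RGam_{I^+}(E)_i \simeq 0$ for $i>-p$, and $\RGam_{I^-}(E)_i \simeq 0$ for $i<q$.
\item[(W2)] $C^+ \in \cW_{[-p,-1]}$ and $C^- \in \cW_{[1,q]}$.
\end{enumerate}
\end{defn}

Condition (W2) is the analogue over $E$ of the perfectness assumption in \cite{Yeu20}. Condition (W0) forces the order to be trivial at mild singularities.

\begin{lem} \label{lci}
A window module $N$ is free at every prime $\mathfrak{p}$ such that $A_{\mathfrak{p}}$ is a complete intersection.
\end{lem}

\begin{proof}
Over a complete intersection local ring, a finitely generated module $M$ with ${\rm Ext}^2(M,M) = 0$ has finite projective dimension (\cite{ADS93}; see also \cite[Theorem 4.2]{AB00}). The module $N$ is a summand of $E$, and so is maximal Cohen--Macaulay. Now apply the Auslander--Buchsbaum formula.
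\end{proof}

\begin{thm} \label{window_thm}
Let $N$ be a window module of widths $(p,q)$.
\begin{enumerate}
\item For every $b \in \bZ$, restriction gives equivalences
\[
\cW_{[b,b+p-1]} \xrightarrow{\ \simeq\ } \Dperf(\fX^+,\cE), \qquad
\cW_{[b,b+q-1]} \xrightarrow{\ \simeq\ } \Dperf(\fX^-,\cE).
\]
\item If $q \geq p$, there is a semi-orthogonal decomposition
\[
\Dperf(\fX^-,\cE) = \langle\, \underbrace{\Dperf(B),\ldots,\Dperf(B)}_{q-p}, \, \Dperf(\fX^+,\cE) \,\rangle ,
\]
where $B = \RHom(\Delta^+,\Delta^+)$, and the last component is generated by $\cE,\ldots,\cE(p-1)$.
\item $H^*(B)$ is a nonzero finitely generated module over $R/A_1A_{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By (W1) and \eqref{homs}, both functors are fully faithful on generators, hence fully faithful. Their images are thick, since the sources are idempotent complete. The complex $\Delta^+$ has weights bounded above, so it is $I^+$-torsion and vanishes on $\fX^+$. By (W2), each $\cE(j)$ on $\fX^+$ therefore lies in the thick subcategory generated by $\cE(j-p),\ldots,\cE(j-1)$. Thus the image of the first functor contains $\cE(i)$ for all $i \geq b$, and Lemma \ref{generation} applies. The argument for the second functor is symmetric.

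(2) For $i<j$ we have $\RHom(E(i),\Delta^+(j)) = \Delta^+_{j-i} \simeq 0$. For $j \geq p$ we have $C^+(j) \in \cW_{[0,j-1]}$. The triangle $C^+(j) \to E(j) \to \Delta^+(j)$ therefore gives
\[
\cW_{[0,j]} = \langle\, {\rm thick}(\Delta^+(j)), \, \cW_{[0,j-1]} \,\rangle \qquad (j \geq p),
\]
and ${\rm thick}(\Delta^+(j)) \simeq \Dperf(B)$. Apply this for $j = p,\ldots,q-1$ and use (1).

(3) Since $\RHom(C^+,\Delta^+) \simeq 0$, we have $B \simeq \RHom(E,\Delta^+) = \Delta^+_0$. This lies in $\Dbcoh(R)$ by (W2). Its cohomology is killed by $A_1A_{-1}$, because $\Delta^+_1 \simeq 0$. If $B \simeq 0$, then $\Delta^+ \simeq 0$, so $E$ is a quotient of a sum of modules $E(i)$ with $i<0$. This is impossible, as one sees from the lowest weight of the finite length module $E/\fM E$.
\end{proof}

\section{Hyperplane sections and weight truncation} \label{lef_sec}

Let $s \in \fM$ be a homogeneous nonzerodivisor of weight $-e$. The ring $\bar A = A/sA$ again satisfies \eqref{setting}. We first prove a graded form of the lifting theorem of \cite{ADS93}.

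\begin{lem} \label{lifting}
Let $\bar M$ be a finitely generated graded $\bar A$-module with $\Extcom^2_{\bar A}(\bar M,\bar M) = 0$. Then there is a finitely generated graded $A$-module $M$ on which $s$ is a nonzerodivisor, with $M/sM \cong \bar M$.
\end{lem}

\begin{proof}
We may assume $e \geq 0$. We claim that, for fixed $i$ and $k$,
\begin{equation} \label{convergence}
s^mA_{i+me} \subset \fm^kA_i \qquad \text{for } m \gg 0.
\end{equation}
This is clear if $e=0$. If $e>0$, then \eqref{radical} gives an integer $l$ with $(sI^+)^l \subset \fm^kA$. Since $A$ is finitely generated over $R$, we have $A_j \subset (I^+)^l$ for $j \gg 0$. The claim follows.

Let $(\bar F,\bar d)$ be a resolution of $\bar M$ by graded free modules of finite rank. Lift its terms to graded free $A$-modules $F$, and lift $\bar d$ to a weight-preserving map $d$. Suppose that $d^2 = s^m\theta$ for some $m \geq 1$. Then $\theta$ commutes with $d$, because $s$ is a nonzerodivisor. Its reduction is therefore a homogeneous $2$-cocycle of $\Homcom_{\bar A}(\bar F,\bar F)$, and by assumption it is a coboundary. Choose a homogeneous $h$ of cohomological degree one with $\theta \equiv dh+hd \pmod s$. Then $(d-s^mh)^2 \equiv 0 \pmod{s^{m+1}}$.

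Repeat this correction for $m=1,2,\ldots$. Each matrix entry of $d$ stays in a fixed finitely generated $R$-module $A_i$, where it converges by \eqref{convergence}. In the limit we obtain a complex $F$ with $F/sF = \bar F$. Multiplication by $s$ is surjective on $H^j(F)$ for $j<0$, and injective on $H^0(F)$. By Nakayama's lemma, $F$ is a resolution of $M = H^0(F)$, which is the required module.
\end{proof}

\begin{thm} \label{lefschetz}
Let $\bar N$ be a window module of widths $(p,q)$ over $\bar A$, with endomorphism ring $\bar E$. Then there is a window module $N$ over $A$ such that $s$ is a nonzerodivisor on $N$, $N/sN \cong \bar N$ and $E/sE \cong \bar E$. Its widths are $(p,q+e)$ if $e \geq 0$, and $(p-e,q)$ if $e \leq 0$.
\end{thm}

\begin{proof}
By symmetry, we may assume $e \geq 0$. Write $\bar N = \bar A \oplus \bar M$, lift $\bar M$ by Lemma \ref{lifting}, and put $N = A \oplus M$.

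\emph{Condition} (W0). A free resolution of $N$ reduces to a free resolution of $\bar N$, so $\Extcom^j_A(N,\bar N) = \Extcom^j_{\bar A}(\bar N,\bar N)$. There is thus a long exact sequence
\[
\cdots \to \Extcom^j_A(N,N)(e) \xrightarrow{\ s\ } \Extcom^j_A(N,N) \to \Extcom^j_{\bar A}(\bar N,\bar N) \to \cdots .
\]
By Nakayama's lemma, $\Extcom^j_A(N,N) = 0$ for $j=1,2$. We obtain an exact sequence
\begin{equation} \label{ses}
0 \to E(e) \xrightarrow{\ s\ } E \to \bar E \to 0,
\end{equation}
which also shows that $E$ is maximal Cohen--Macaulay.

\emph{Condition} (W1). By \eqref{ses}, multiplication by $s$ gives isomorphisms
\begin{align*}
\RGam_{I^+}(E)_{i+e} &\xrightarrow{\ \simeq\ } \RGam_{I^+}(E)_i \qquad (i>-p),\\
\RGam_{I^-}(E)_{i+e} &\xrightarrow{\ \simeq\ } \RGam_{I^-}(E)_i \qquad (i<q).
\end{align*}
Suppose $e>0$. Iterate the first isomorphism towards $i = +\infty$ and the second towards $i = -\infty$. By Lemma \ref{serre}, we get $\RGam_{I^+}(E)_i \simeq 0$ for $i>-p$, and $\RGam_{I^-}(E)_i \simeq 0$ for $i<q+e$. If $e=0$, the same conclusions follow from the finiteness in Lemma \ref{serre} and Nakayama's lemma over $R$.

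\emph{Condition} (W2). Let $\bar C^\pm \to \bar E \to \bar\Delta^\pm$ be the truncation triangles of $\bar E$. The complex $\Delta^+ \otimes^{\bL}_E \bar E$ is the cone of $s : \Delta^+(e) \to \Delta^+$, which is acyclic in positive weights because $e \geq 0$. By the uniqueness in Lemma \ref{truncation}, we have $C^+ \otimes^{\bL}_E \bar E \cong \bar C^+$. Lemma \ref{nakayama} then gives $C^+ \in \cW_{[-p,-1]}(E)$. If $e=0$, the same argument applies to $C^-$.

If $e>0$, regard $\bar C^-$ and $\bar\Delta^-$ as complexes of $E$-modules. By \eqref{ses}, we have $\bar E(i) \in \cW_{[i,i+e]}(E)$, so $\bar C^- \in \cW_{[1,q+e]}(E)$. The fiber of the composite $E \to \bar E \to \bar\Delta^-$ is an extension of $\bar C^-$ by $E(e)$, and therefore also lies in $\cW_{[1,q+e]}(E)$. Since $\bar\Delta^-$ is acyclic in negative weights, this fiber is $C^-$.
\end{proof}

\section{The graded ring of a flip}

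From now on we work over $\bC$, in the following setting:
\begin{equation} \label{geom}
\parbox{0.84\textwidth}{$\pi^- : X^- \to Y$ is a small projective birational morphism of normal quasi-projective varieties of dimension $n$, and $X^-$ is Gorenstein and terminal. $L$ is a $\pi^-$-ample line bundle with $-K_{X^-} \equiv_Y aL$ for an integer $a \geq 0$, called the \emph{index}.}
\end{equation}
By the base point free theorem, $K_{X^-}+aL$ is pulled back from a line bundle on $Y$. Locally on $Y$, a general divisor $\bQ$-linearly equivalent to $aL$ therefore makes $Y$ into a klt pair. In particular $Y$ has rational singularities, and by \cite{BCHM10} the algebra
\[
\cA = \bigoplus_{i \in \bZ} \pi^-_*L^{-i}
\]
is finitely generated. Put $X^+ = \Proj_Y \cA_{\geq 0}$. Then $X^+$ is normal and $\pi^+ : X^+ \to Y$ is small \cite[Lemma 6.2]{KM98}. It is the flip if $a>0$, and the flop if $a=0$.

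On $X^-$ we write $\cO(i) = L^{-i}$. On $X^+$ we write $\cO(i)$ for its strict transform, a reflexive sheaf which is $\bQ$-Cartier, and ample over $Y$ when $i>0$. Locally on $Y$ we have $\omega_{X^\pm} \cong \cO(a)$.

We will use the monotonicity of discrepancies \cite[Lemma 3.38]{KM98}. It concerns two pairs, proper and birational over a common base on which their boundaries agree. If the log canonical divisor is anti-nef on the first and nef on the second, then no discrepancy decreases from the first to the second. In particular, $X^+$ is terminal.

Let $\Sigma \subset Y$ be the image of the exceptional locus of $\pi^-$, and let $U$ be its complement. Both $\pi^\pm$ are isomorphisms over $U$. The ample bundle $L^i$, for $i > 0$, is not trivial along a fiber of positive dimension. Hence
\begin{equation} \label{sigma}
\Sigma = V(\cA_i\cA_{-i}) \qquad \text{for every } i \neq 0.
\end{equation}
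For a closed point $y \in \Sigma$, the ring $A = \cA \otimes \widehat{\cO}_{Y,y}$ thus satisfies \eqref{setting}. We write $\widehat X^\pm$ for the base change of $X^\pm$ to $\widehat{\cO}_{Y,y}$. Then $\fX^- = \widehat X^-$, and $\fX^+ = \widehat X^+$ if $\cO(1)$ is invertible on $\widehat X^+$.

\begin{prop} \label{slicing}
Suppose that $a \geq 1$, and let $y \in \Sigma$ be a closed point. Let $s \in H^0(X^-,L)$ be a section whose divisor $S^-$ is normal, terminal, and contains no component of the exceptional locus. After shrinking $Y$ around $y$, the following hold.
\begin{enumerate}
\item The morphism $S^- \to T := \pi^-(S^-)$ satisfies \eqref{geom} with index $a-1$.
\item Its graded algebra is $\cA/s\cA$, and its exceptional locus has image $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Y$ is affine and that $\omega_{X^\pm} \cong \cO(a)$. Kawamata--Viehweg vanishing for $\bQ$-Cartier Weil divisors \cite[Theorem 1-2-5]{KMM87} gives
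\begin{equation} \label{KV}
H^1(X^-,\cO(j)) = 0 \quad (j \leq a), \qquad H^1(X^+,\cO(j)) = 0 \quad (j \geq a).
\end{equation}
The case $j=1$ shows that $H^0(\cO_{X^-}) \to H^0(\cO_{S^-})$ is surjective. Thus $T = \Spec H^0(\cO_{S^-})$ is normal. It contains $y$ because $L$ is ample, and after shrinking we may assume that $T$ and $S^-$ are irreducible. The complement of $U$ has codimension at least two in $S^-$, so $S^- \to T$ is small. Adjunction now gives (1).

Let $S^+ \subset X^+$ be the strict transform of $S^-$. The pair $(X^-,S^-)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM98}. Its log canonical class is $\cO(a-1)$, so $(X^+,S^+)$ is plt by monotonicity. Hence $S^+$ is normal \cite[Proposition 5.51]{KM98}. Since the terminal variety $X^+$ is smooth in codimension two, $K_{S^+}$ is the restriction of $K_{X^+}+S^+$, and is nef over $T$. If a prime divisor $G \subset S^+$ were exceptional over $T$, then it would be exceptional over the terminal variety $S^-$. Monotonicity would give
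\[
0 < a(G,S^-) \leq a(G,S^+) = 0
\]
for its discrepancies, a contradiction. Thus $S^+ \to T$ is small.

Let $\cQ_i$ be the cokernel of $s : \cO(i+1) \to \cO(i)$ on $X^+$. The sheaves $\cO(i)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM98}. So $\cQ_i$ is a maximal Cohen--Macaulay sheaf on the normal variety $S^+$, and is therefore reflexive. Its sections can be computed over $U$, which gives $H^0(S^+,\cQ_i) = H^0(S^-,\cO(i))$. Consequently the cokernel of the last map in the exact sequence
\[
0 \to H^0(\cA_{i+1}) \xrightarrow{\ s\ } H^0(\cA_i) \to H^0(S^-,\cO(i))
\]
embeds in $H^1(X^-,\cO(i+1))$, and also in $H^1(X^+,\cO(i+1))$. For every $i$, one of these groups vanishes by \eqref{KV}. This proves the first assertion of (2). The second follows from \eqref{sigma}, since $s\cA_1 \subset \cA_{-1}\cA_1$.
\end{proof}

\section{Derived categories under flips and flops}

In this section we fix a closed point $y \in \Sigma$, and put $R = \widehat{\cO}_{Y,y}$ and $A = \cA \otimes R$. We start with flops.

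\begin{defn} \label{common_def}
Suppose that $a=0$. We say that the flop has a \emph{common tilting bundle} at $y$ if $\cO(1)$ is invertible on $\widehat X^+$, and there are vector bundles $\cP^\pm$ on $\widehat X^\pm$, isomorphic over $U$, such that
\begin{enumerate}
\item $\cP^\pm$ contains $\cO$ as a summand and generates $\Dperf(\widehat X^\pm)$;
\item $H^j(\widehat X^\pm,\cEnd(\cP^\pm)(\pm i)) = 0$ for all $j>0$ and $i \geq 0$.
\end{enumerate}
\end{defn}

\begin{prop} \label{flop_window}
Given a common tilting bundle, the module
\[
N = \bigoplus_{i \in \bZ} H^0(\widehat X^+,\cP^+(i)) = \bigoplus_{i \in \bZ} H^0(\widehat X^-,\cP^-(i))
\]
is a window module of widths $(1,1)$.
\end{prop}

\begin{proof}
The two descriptions agree because $\pi^\pm$ are small. They show that $N_{\geq 0}$ and $N_{\leq 0}$ are finitely generated over $A_{\geq 0}$ and $A_{\leq 0}$, and that $N$ induces $\cP^\pm$ on $\widehat X^\pm$. Similarly $\cE = \cEnd(\cP^\pm)$ and $E_i = H^0(\widehat X^\pm,\cE(i))$ for all $i$. Condition (W1) is then a restatement of Definition \ref{common_def}(2).

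For (W2), note that $\cP^+(-1)$ is a tilting bundle with endomorphism ring $E_0$. Hence $E_1 = \RHom(\cP^+(-1),\cP^+)$ is a perfect $E_0$-module, and the evaluation map
\[
E_1 \otimes^{\bL}_{E_0} E(-1) \to E
\]
is an isomorphism on $\widehat X^+$. Its cone $\Delta$ therefore satisfies $\Delta \cong \RGam_{I^+}(\Delta)$, which is acyclic in positive weights by (W1). Thus the source of this map is $C^+$, and it lies in $\cW_{[-1,-1]}$. The argument for $C^-$ is symmetric.

It remains to prove (W0). By \eqref{radical}, the closed set $V(\fm A)$ is the union of $V(\fm A+I^+)$ and $V(\fm A+I^-)$, whose intersection is $V(\fM)$. We get a Mayer--Vietoris triangle
\[
\RGam_{\fM}(E) \to \RGam_{\fm}\RGam_{I^+}(E) \oplus \RGam_{\fm}\RGam_{I^-}(E) \to \RGam_{\fm}(E).
\]
In a weight $i \geq 0$, the first summand in the middle vanishes, so
\[
\RGam_{\fM}(E)_i \cong \RGam_{\fm}\bigl(\RGam(\widehat X^-,\cE(i))\bigr)[-1].
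\]
The ring $R$ is Gorenstein, $\pi^-$ is crepant, and $\cE$ is self-dual. Grothendieck duality and (W1) therefore give $\RGam(\widehat X^-,\cE(i)) \cong \RHom_R(E_{-i},R)$. By local duality, $\RGam_{\fM}(E)_i$ is concentrated in degree $n+1$. By symmetry the same holds for $i \leq 0$. Hence $E$, and with it its summands $N$ and $A$, is Cohen--Macaulay of dimension $n+1$.

The module $N$ is locally free outside $Z = V(I^++I^-)$. By \eqref{sigma}, we have $\dim Z \leq \dim\Sigma \leq n-3$, so $Z$ has codimension at least four. Thus $H^j_Z(N) = H^j_Z(E) = 0$ for $j \leq 3$. For $j = 1,2$ we conclude that
\[
\Extcom^j_A(N,N) \cong H^j(\Spec A \setminus Z, \widetilde{E}) \cong H^{j+1}_Z(E) = 0. \qedhere
\]
\end{proof}

Let $f : X \to Y$ be a projective morphism with fibers of dimension at most one and $\bR f_*\cO_X = \cO_Y$. A vector bundle $\cM$ on $X$ will be called a \emph{Van den Bergh bundle} if it is $f$-generated, $R^1f_*\cM^\vee = 0$, $\det\cM$ is $f$-ample, and $\cO_X$ is a summand of $\cM$. We use three facts from \cite[Section 3]{VdB04}:
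\begin{enumerate}
\item[(V1)] Such a bundle exists if $Y$ is quasi-projective.
\item[(V2)] Both $\cM$ and $\cM^\vee$ are tilting bundles over $Y$. The functor $\bR f_*\cHom(\cM,-)$ is an equivalence $\cD(X) \simeq \cD(Y,f_*\cEnd(\cM))$, which restricts to equivalences on $\Dperf$ and $\Dbcoh$.
\item[(V3)] If $Y$ is the spectrum of a complete local $\bC$-algebra with residue field $\bC$, then every ample line bundle on $X$ is globally generated.
\end{enumerate}
The next lemma is essentially \cite[Section 4]{VdB04}, and uses Koll\'ar's description of threefold flops \cite{Kol89}. We recall the argument.

\begin{lem} \label{threefold}
If $n=3$ and $a=0$, then $\cO(1)$ is invertible on $\widehat X^+$, and every Van den Bergh bundle $\cM$ on $\widehat X^+$ is part of a common tilting bundle.
\end{lem}

\begin{proof}
The singularity $R$ is Gorenstein and terminal, hence a hypersurface double point. Write $R = R'[w]/(w^2-g)$ with $R'$ a power series ring, and let $\sigma$ be the covering involution. It acts by $-1$ on the class group of $R$. There is thus an isomorphism $\widehat X^+ \cong \widehat X^-$ over $\sigma$, which takes $\cO(1)$ to $L$. In particular $\cO(1)$ is invertible.

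Let $\cM'$ be the Van den Bergh bundle on $\widehat X^-$ corresponding to $\cM$. Put $M = H^0(\cM)$, so that $H^0(\cM') = \sigma^*M$. Since neither $\cM$ nor $\cM^\vee$ has higher cohomology, $M$ is maximal Cohen--Macaulay by duality, and hence free over $R'$. The exact sequence
\[
0 \to M \to R \otimes_{R'} \sigma^*M \to \sigma^*M \to 0
\]
therefore has a free middle term. It is the sequence of global sections of an exact sequence of vector bundles $0 \to \cP^- \to \cO^{r} \to \cM' \to 0$ on $\widehat X^-$. It follows that $\cP^-$ agrees with $\cP^+ := \cM$ over $U$, and so contains $\cO$ as a summand. It also follows that $H^1(\cP^-) = 0$, and that $(\cP^-)^\vee$ is globally generated with ample determinant. Thus $(\cP^-)^\vee$ is a Van den Bergh bundle, and both $\cP^\pm$ are tilting by (V2).

Finally, by (V3), the bundle $\cEnd(\cP^\pm)(\pm i)$ is a quotient of a sum of copies of $\cEnd(\cP^\pm)$ for $i \geq 0$. The fibers have dimension at most one, so it has no higher cohomology.
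\end{proof}

We now pass from flops to flips. In the situation of Proposition \ref{slicing}, the element $s \in A$ has weight $-1$, and $\widehat S^+ = \Proj (A/sA)_{\geq 0}$.

\begin{lem} \label{step}
In the situation of Proposition \ref{slicing}, suppose that $\cO(1)$ is invertible on $\widehat S^+$.
\begin{enumerate}
\item The subscheme $\widehat S^+$ contains the closed fiber of $\widehat X^+$ as a set, and $\cO(1)$ is invertible on $\widehat X^+$.
\item Let $\bar N$ be a window module of widths $(1,q)$ over $A/sA$ which induces a vector bundle $\bar\cP$ on $\widehat S^+$. Then its lift $N$ from Theorem \ref{lefschetz} induces a vector bundle $\cP$ on $\widehat X^+$. Every vector bundle on $\widehat X^+$ extending $\bar\cP$ is isomorphic to $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\widehat X^+$ is proper over a local ring, all its closed points lie in the closed fiber. A point of that fiber is a graded prime $\mathfrak{p} \supset \fm$ which does not contain $I^+$. By \eqref{radical} it contains $s$. The homogeneous localization of $A/sA$ at $\mathfrak{p}$ has a unit of weight one, and any lift of it is a unit in the homogeneous localization of $A$. This proves (1).

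The sheaf $\cP$ has no $s$-torsion and restricts to $\bar\cP$ on the Cartier divisor $\widehat S^+$. It is therefore locally free along the closed fiber, and hence everywhere. Let $\cP'$ be another extension, and put $\cH = \cHom(\cP',\cP)$. There are exact sequences
\[
0 \to \cH(i+1) \xrightarrow{\ s\ } \cH(i) \to \cEnd(\bar\cP)(i) \to 0.
\]
By (W1) for $\bar N$, the last term has no $H^1$ for $i \geq 0$. Serre vanishing and descending induction give $H^1(\cH(1)) = 0$. So the identity of $\bar\cP$ lifts to a map $\cP' \to \cP$, which is an isomorphism along the closed fiber, and hence everywhere.
\end{proof}

\begin{cor} \label{flop_to_flip}
Let $a=1$ and let $S^-$ be as in Proposition \ref{slicing}. Suppose that the flop $S^- \dashrightarrow S^+$ has a common tilting bundle at $y$. Then $A$ has a window module of widths $(1,2)$, and
\[
\Dperf(\widehat X^-,\cE) = \langle\, \Dperf(B), \, \Dperf(\widehat X^+) \,\rangle .
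\]
The order $\cE$ is Morita trivial at the complete intersection points of $\widehat X^-$.
\end{cor}

\begin{proof}
The window module is given by Proposition \ref{flop_window} and Theorem \ref{lefschetz}. By Lemma \ref{step}, the order $\cE$ is Morita trivial on $\fX^+ = \widehat X^+$. Now apply Theorem \ref{window_thm} and Lemma \ref{lci}.
\end{proof}

When the index is $n-3$, all the hypotheses can be verified. We use the theorem of Andreatta and Wi\'sniewski \cite[Theorem 5.1]{AW93}:
\begin{equation} \label{AW}
\parbox{0.84\textwidth}{Let $f : X \to Y$ be a projective birational morphism of normal varieties, with $X$ log terminal. Let $L$ be an $f$-ample line bundle with $K_X+aL \equiv_Y 0$ and $a>0$. Then $f^*f_*L \to L$ is surjective along every fiber of dimension at most $a+1$.}
\end{equation}

\begin{thm} \label{local_thm}
Suppose that $a=n-3$ in \eqref{geom}.
\begin{enumerate}
\item The fibers of $\pi^-$ and $\pi^+$ over $y$ have dimensions $n-2$ and $1$, and $\cO(1)$ is invertible on $\widehat X^+$.
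\item Every Van den Bergh bundle $\cM$ on $\widehat X^+$ is induced by a window module of widths $(1,n-2)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$. For $n=3$, apply Lemma \ref{threefold} and Proposition \ref{flop_window}.

Let $n \geq 4$. Since $\pi^-$ is small, its fibers have dimension at most $n-2 = a+1$. After shrinking $Y$, the bundle $L$ is globally generated by \eqref{AW}. The divisor $S^-$ of a general section is normal and terminal \cite[Lemma 5.17]{KM98}. It contains no component of the exceptional locus or of the fiber over $y$. By Proposition \ref{slicing}, the morphism $S^- \to T$ has dimension $n-1$ and index $n-4$, and is not an isomorphism over $y$. The induction hypothesis and Lemma \ref{step}(1) give (1).

The restriction $\cM|_{\widehat S^+}$ is again a Van den Bergh bundle, because $H^1$ is right exact when the fibers have dimension at most one. By induction, it is induced by a window module of widths $(1,n-3)$ over $A/sA$. This lifts to a window module of widths $(1,n-2)$ by Theorem \ref{lefschetz}, and the lift induces $\cM$ by Lemma \ref{step}(2).
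\end{proof}

\section{The case of non-affine base}

The hyperplane sections used above exist only locally on $Y$. However, Theorem \ref{local_thm}(2) allows the bundle on $X^+$ to be prescribed, and so the local window modules fit together.

Suppose that $a=n-3 \geq 1$ in \eqref{geom}, and that $\Sigma \neq \emptyset$. By Theorem \ref{local_thm}(1), the set $\Sigma$ is finite and the fibers of $\pi^+$ have dimension at most one. Also $\bR\pi^+_*\cO_{X^+} = \cO_Y$, since $X^+$ and $Y$ have rational singularities. Choose a Van den Bergh bundle $\cM$ on $X^+$ by (V1). Let $\cN$ be the reflexive sheaf on $X^-$ which agrees with $\cM$ over $U$, and put
\[
\cE = \cEnd(\cN), \qquad \Lambda = \pi^+_*\cEnd(\cM) = \pi^-_*\cE .
\]
Define $\Phi$ to be the composite of the equivalence (V2) with pullback:
\[
\Phi : \cD(X^+) \xrightarrow{\ \simeq\ } \cD(Y,\Lambda) \xrightarrow{\ - \otimes^{\bL}_{\Lambda} \cE\ } \cD(X^-,\cE).
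\]

\begin{thm} \label{global_thm}
The sheaf $\cN$ and the functor $\Phi$ have the properties stated in Theorem \ref{main_intro}.
\end{thm}

\begin{proof}
For $y \in \Sigma$, let $N_y$ be the window module of Theorem \ref{local_thm}(2) inducing $\cM$ on $\widehat X^+$. The sheaf it induces on $\widehat X^-$ is maximal Cohen--Macaulay and agrees with $\cM$ over $U$, so it is the base change of $\cN$. Statement (1) now follows from (W0) and Lemma \ref{lci}.

By (W1), we have $\bR\pi^-_*\cE = \Lambda$. The projection formula shows that $-\otimes^{\bL}_\Lambda\cE$ is fully faithful, with right adjoint $\bR\pi^-_*$. The first functor preserves $\Dperf$ and $\cD^-_{\rm coh}$, and the second preserves $\Dbcoh$.

We claim that $\bR\pi^-_*$ takes perfect complexes of right or left $\cE$-modules to perfect complexes of right or left $\Lambda$-modules. This is clear over $U$, so it suffices to check it after completing at $y \in \Sigma$. Let $E = \Endcom_A(N_y)$. By Theorem \ref{window_thm}(1), any $a+1$ consecutive twists of $\cE$ generate the perfect right modules on $\widehat X^-$, and any one twist does so on $\widehat X^+$. Applying the duality $\bR\cHom_{\cE}(-,\cE)$ gives the same statements for left modules. For $0 \leq i \leq a$, condition (W1) gives
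\[
\RGam(\widehat X^-,\cE(i)) \cong E_i \cong \RGam(\widehat X^+,\cE(i)).
\]
The last complex is perfect over $E_0$ on both sides, since $\cE$ generates on $\widehat X^+$. This proves the claim.

Let $V \in \Dbcoh(Y,\Lambda)$, and let $G$ be a perfect complex on $X^-$. By the claim,
\[
\bR\pi^-_*\bigl((V \otimes^{\bL}_\Lambda \cE) \otimes^{\bL} G\bigr) \cong V \otimes^{\bL}_\Lambda \bR\pi^-_*(\cE \otimes^{\bL} G)
\]
is bounded. Over an affine open subset of $Y$, a perfect generator detects boundedness of quasi-coherent complexes \cite[Derived Categories of Schemes, Section ``Detecting Boundedness'']{Sta}. Hence $V \otimes^{\bL}_\Lambda \cE$ is bounded. This completes the proof of (2).

By (2), we have $\Dperf(X^-,\cE) = \langle \cK, \Phi(\Dperf(X^+)) \rangle$, where $\cK$ is the kernel of $\bR\pi^-_*$. The objects of $\cK$ are supported over the finite set $\Sigma$. Completing the base at $y$ does not change the category of perfect complexes supported over $y$ ({\it cf.} \cite[Theorem 2.6.3]{TT90}). Thus $\cK$ is the direct sum, over $y \in \Sigma$, of the right orthogonals to $\cE$ in $\Dperf(\widehat X^-,\cE)$. By Theorem \ref{window_thm}(2), each of these has a semi-orthogonal decomposition into $n-3$ copies of $\Dperf(B_y)$. By Theorem \ref{window_thm}(3) and \eqref{sigma}, the cohomology of $B_y$ is nonzero and finite dimensional. Statement (3) follows with $B = \prod_{y \in \Sigma} B_y$.
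\end{proof}

We end with a Gorenstein counterpart of Kawamata's observation on Francia's flip \cite{Kaw02b}. It shows that the order in Theorem \ref{main_intro} is needed, even when $X^+$ is smooth.

\begin{exmp} \label{example}
Let $\bG_m$ act on $\bC^5$ with weights $(1,1,-1,-1,-2)$, and let $X^\pm$ be the two GIT quotient varieties. Then $X^+$ is the total space of $\cO(-1)^{\oplus 2} \oplus \cO(-2)$ over $\bP^1$. The variety $X^-$ has exceptional locus $\bP(1,1,2)$, and its only singularity is the Gorenstein terminal point $\frac{1}{2}(1,1,1,1)$. Let $H$ be the divisor class of weight one. Then $K_{X^\pm} = 2H$, so $X^- \dashrightarrow X^+$ is a flip. The class $H$ is Cartier on $X^+$, but not on $X^-$.

Suppose that a functor $\Psi : \Dperf(X^+) \to \Dperf(X^-)$ satisfied $\Psi(F)|_U \cong F|_U$ for all $F$. Then $\det\Psi(\cO(H))$ would be a line bundle on $X^-$ extending $\cO(H)|_U$, which is impossible.
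\end{exmp}

\begin{thebibliography}{BCHM10}

\bibitem[AW93]{AW93} M. Andreatta and J. A. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. 72 (1993), 739--755.

\bibitem[ADS93]{ADS93} M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993), 273--317.

\bibitem[AB00]{AB00} L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000), 285--318.

\bibitem[BFK19]{BFK19} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019), 235--303.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BO95]{BO95} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

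\bibitem[BO02]{BO02} A. Bondal and D. Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol. II, 47--56.

\bibitem[Bri02]{Bri02} T. Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002), 613--632.

\bibitem[BH93]{BH93} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Che02]{Che02} J.-C. Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. 61 (2002), 227--261.

\bibitem[HL15]{HL15} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem[Kac98]{Kac98} Y. Kachi, \emph{Flips from 4-folds with isolated complete intersection singularities}, Amer. J. Math. 120 (1998), 43--102.

\bibitem[Kaw89]{Kaw89} Y. Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. 284 (1989), 595--600.

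\bibitem[Kaw02a]{Kaw02a} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002), 147--171.

\bibitem[Kaw02b]{Kaw02b} Y. Kawamata, \emph{Francia's flip and derived categories}, in Algebraic geometry, de Gruyter, 2002, 197--215.

\bibitem[KMM87]{KMM87} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[Kol89]{Kol89} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tak98]{Tak98} H. Takagi, \emph{Remarks on Gorenstein terminal fourfold flips}, J. Math. Sci. Univ. Tokyo 5 (1998), 149--164.

\bibitem[TT90]{TT90} R. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

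\bibitem[VdB04]{VdB04} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004), 423--455.

\bibitem[Yeu20]{Yeu20} W.-K. Yeung, \emph{Weight truncation for wall-crossings in birational cobordisms}, arXiv preprint, 2020.

\bibitem[ZZ26]{ZZ26} N. Zhang and S. Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
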